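# A Sharp Eastin–Knill Bound Based on the Optimal Bias of a Logical Gate

Claude

*Autonomous unpublished manuscript*

**Abstract**—A quantum code which implements a continuous group of gates transversally cannot correct local errors perfectly. We determine the exact coefficient of $1/n$ in the smallest achievable error, for $n$ subsystems under independent noise of fixed strength. The result covers every compact connected Lie group and every noise channel which leaves the gate identifiable. The lower bound treats the logical gate as a biased estimator of the physical one and minimizes over the bias function. It therefore needs no covariance and applies to any open set of gates. The matching code uses a noiseless ancilla on which the gates do not act, and this ancilla can be removed when a coherent information is positive. In particular, under erasure probability $\nu<1/2$, the best qudit code with transversal $SU(d)$ has infidelity $(1+o(1))(d^2-1)\nu/(4(1-\nu)n)$.

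## I. Introduction

Fault-tolerant computation requires logical gates which do not spread errors. The simplest such gates are transversal: they act separately on each subsystem of a code. The Eastin–Knill theorem [1] states that a finite code which detects arbitrary single-subsystem errors has no continuous group of transversal logical gates. Such a group becomes possible if correction is only approximate. The resulting *covariant* codes also describe the protection of reference frames [2] and symmetries in holography [3]. The central quantitative question is how small their error can be.

Existing lower bounds are of two kinds. The first tracks the conserved charge which leaks to the environment [3], [4]. The second, due to Kubica and Demkowicz-Dobrzański [5] and to Zhou, Liu and Jiang [6], uses the code as a sensor. For one generator and independent noise, it bounds the infidelity from below by $(1-o(1))\Delta^2/(4nJ)$. Here $\Delta$ is the spectral width of the logical generator and $J$ is the regularized Fisher information of the noisy gate. Liu and Zhou [7] extended such bounds to approximately covariant codes.

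Constructions also form two families. Codes built on quantum reference frames [2], [8], [9] reach essentially the order $1/n$ under independent erasures. Random covariant codes [10] match leading constants in the different regime in which a single subsystem is erased. A related purification problem for qubit gates has been studied in the limit of weak depolarizing noise [11]. To our knowledge, the optimal constant at fixed noise strength has not been determined for any non-abelian group. Nor has it been decided whether the metrological bound is always attainable for $U(1)$.

We resolve both questions using an idea from Bayesian estimation. Young and Westerberg [12], and Ben-Haim and Eldar [13] in the vector case, averaged the biased Cramér–Rao bound over a prior and then minimized over the bias function. The resulting optimal-bias bound (OBB) holds for all estimators and is asymptotically tight [13]. A version for quantum parameter estimation appears in [14]. In our setting the "estimate" is a logical gate, and its bias is the systematic part of the gate error.

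The resulting bound has a coefficient given by a finite-dimensional convex program, and we construct codes which attain it. For $SU(d)$ acting on qudits which are erased with probability $\nu$, the optimal infidelity is

$$(1+o(1))\,\frac{d^2-1}{4n}\cdot\frac{\nu}{1-\nu}. \tag{1}$$

This is $d^2-1$ times the single-generator bound of [6]. For $U(1)$, we determine exactly when that bound is attainable, and give a channel for which it is not.

Several tools are borrowed. Optimization over dilations of a channel comes from [15], [16], and multiparameter forms appear in [17], [19]. Squeezed probes attain the single-parameter metrological limit [18]. Group averaging of encoders is used in [2], [8]. The ancilla is removed by a decoupling argument in the style of [20], [21].

Section II derives the bound, and Section III shows how to evaluate it. Section IV states the tightness theorems, which are our main results. Section V gives closed forms. The longer proofs are in the appendices.

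## II. The Optimal-Bias Bound for Codes

We first define the gate error and identify the analogue of the score function. We then derive the bound for one generator, and finally for a general group.

All quantum systems are finite-dimensional. We write $\|\cdot\|$ for the vector or operator norm, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm, whose inner product is $\langle\cdot,\cdot\rangle$. For a one-site operator $O$, the sum of its copies over all sites is $O^{\rm tot}$. Identity factors are often omitted. Thus, if $v\in F$ and $z:L\to L\otimes F$, then $v^\dagger z$ is an operator on $L$.

### A. Transversal Gates and Their Error

Let $G$ be a compact connected Lie group with normalized Haar measure $dg$. It acts by unitary representations $U_g$ on a physical system $A$ of dimension $d$, and $U^L_g$ on a logical system $L$ of dimension $d_L$. For $a$ in the Lie algebra, the generators are defined by $U_{\exp\theta a}=e^{-i\theta H(a)}$ and $U^L_{\exp\theta a}=e^{-i\theta H^L(a)}$. The unitary channels are denoted $\mathcal U_g$ and $\mathcal U_g^L$, and we put $\rho^g=U_g\rho U_g^\dagger$.

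The noise is a channel $\mathcal N$ from $A$ to $B$. Let $V:A\to B\otimes E$ be a minimal Stinespring isometry and $\mathcal N^c$ the complementary channel. We assume throughout that the noisy gate is identifiable:

**(A)** If $\mathcal N\circ\mathcal U_g=\mathcal N$, then $U_g$ and $U_g^L$ are multiples of the identity.

This holds, for example, if $\mathcal N$ is injective as a linear map and $U^L=U$.

A *code* consists of an encoding channel $\mathcal E$ from $L$ to $A^{\otimes n}\otimes R$ and a decoding channel from $B^{\otimes n}\otimes R$ to $L$. Neither depends on $g$. Between them, each copy of $A$ undergoes $\mathcal N\circ\mathcal U_g$. The ancilla $R$ is arbitrary and is untouched by both gate and noise. Our lower bounds hold in particular when $R$ is absent.

Let $\mathsf E$ and $\mathsf D$ be Stinespring isometries of the encoder and decoder. The deviation from the intended gate is described by the isometry

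$$W_g=\mathsf D\,(VU_g)^{\otimes n}\,\mathsf E\,(U^L_g)^\dagger:\ L\to L\otimes F, \tag{2}$$

where $F$ collects all discarded systems, including $E^{\otimes n}$. For a state $\sigma$ on $L$ and any $z:L\to L\otimes F$, define

$$\operatorname{Var}_\sigma(z)=\operatorname{Tr}(\sigma z^\dagger z)-\|\operatorname{Tr}_L(z\sigma)\|^2=\big\|\big(z-I\otimes\operatorname{Tr}_L(z\sigma)\big)\sigma^{1/2}\big\|_2^2 . \tag{3}$$

Its square root is a seminorm which is at most $\|z\|$ and vanishes on operators of the form $I\otimes v$. The gate error, and its optimal average under a probability density $p$ on $G$, are

$$\varepsilon(g)=\max_\sigma\operatorname{Var}_\sigma(W_g),\qquad \varepsilon_n(p)=\inf_{\text{codes}}\int\varepsilon(g)\,p(g)\,dg . \tag{4}$$

Thus $1-\varepsilon(g)$ is the worst-case entanglement fidelity of the implemented gate.

A code is *covariant* if $\mathcal U_g^{\otimes n}\circ\mathcal E=\mathcal E\circ\mathcal U_g^L$ for all $g$. In that case $\varepsilon(g)$ is constant and equals the usual infidelity of error correction. Its infimum over covariant codes is denoted $\varepsilon_n^{\rm cov}$.

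### B. The Coding–Estimation Connection

For $a$ in the Lie algebra and Hermitian $h$ on $E$, let

$$D(a,h)=hV-VH(a). \tag{5}$$

Let $\mathcal T$ be the real vector space of pairs $t=(a,h)$ with $V^\dagger D(t)=0$, that is, with $V^\dagger hV=H(a)$. For such a pair, $h$ is an unbiased estimator of the charge $H(a)$ which is available to the environment.

Let $\partial_a$ denote differentiation along $\theta\mapsto\exp(\theta a)g$, and put $P_t=h^{\rm tot}-i\partial_a$. This operator is symmetric with respect to $dg$ and does not act on $L$. Finally, let $\bar\rho$ be the average of the $n$ one-site marginals of $\mathcal E(I/d_L)$.

**Lemma 1.** For every code and all $t=(a,h)$ and $t'$ in $\mathcal T$,

$$P_tW_g=W_gH^L(a)+Y_t,\qquad W_g^\dagger Y_t=0, \tag{6}$$

where

$$\|Y_t\|^2\le n\|D(t)\|^2,\qquad \frac1{d_L}\langle Y_t,Y_{t'}\rangle=n\operatorname{Tr}\big(\bar\rho^{\,g}D(t)^\dagger D(t')\big). \tag{7}$$

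Moreover, $\|P_t^2W_g\|=O(n)$, uniformly in $g$ and in the code.

*Proof.* For fixed $M:A\to B\otimes E$ we have $(h-i\partial_a)MU_g=(hM-MH(a))U_g$. The decoder does not act on $E^{\otimes n}$, so the Leibniz rule applies to (2). The last factor contributes $W_gH^L(a)$. The remaining part $Y_t$ is a sum of $n$ terms, in each of which one factor $V$ is replaced by $D(t)$.

Since $V^\dagger D(t)=0$, products in which different sets of factors have been replaced have orthogonal ranges. This gives (6) and (7). Finally, $P_t^2W_g$ is a sum of $O(n)$ bounded terms and of $\binom n2$ bounded terms with mutually orthogonal ranges. ∎

### C. A Bound for One Generator

For a single generator, the gate error obeys precisely the inequality which underlies the OBB.

**Theorem 1.** Let $t=(a,h)\in\mathcal T$, let $\Delta>0$ be the spectral width of $H^L(a)$, and put $J_n=4n\|D(t)\|^2$. For every code and every probability density $\pi$ on $\mathbb R$,

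$$\int\varepsilon(\exp\theta a)\,\pi(\theta)\,d\theta\ \ge\ \frac14\inf_{b}\int\Big(|b(\theta)|^2+\frac{|b'(\theta)-i\Delta e^{-i\Delta\theta}|^2}{J_n}\Big)\pi(\theta)\,d\theta, \tag{8}$$

where $b$ ranges over smooth complex-valued functions.

*Proof.* Let $|+\rangle$ and $|-\rangle$ be top and bottom eigenvectors of $H^L(a)$. Put $w_\pm=W_{\exp\theta a}|\pm\rangle$, $y_\pm=Y_t|\pm\rangle$, $O=|-\rangle\langle+|$ and $\gamma=\langle w_-,Ow_+\rangle$. Taking $\sigma$ in (4) to be the uniform mixture of $|\pm\rangle$ gives

$$4\varepsilon\ge 2-2\operatorname{Re}\gamma=|\gamma-1|^2+(1-|\gamma|^2).$$

Since $O$ commutes with $h^{\rm tot}$, equation (6) yields

$$-i\gamma'=\langle w_-,OP_tw_+\rangle-\langle P_tw_-,Ow_+\rangle=\Delta\gamma+\langle w_-,Oy_+\rangle-\langle y_-,Ow_+\rangle .$$

Because $y_\pm\perp w_\pm$, each of the last two terms has modulus at most $\|Y_t\|(1-|\gamma|^2)^{1/2}$. Hence $|\gamma'-i\Delta\gamma|^2\le J_n(1-|\gamma|^2)$. Set $b=(\gamma-1)e^{-i\Delta\theta}$ and integrate. ∎

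Suppose $\pi$ is uniform on $[-r,r]$. For the optimal bias, $f=b+e^{-i\Delta\theta}$ solves $f-f''/J_n=e^{-i\Delta\theta}$ with $f'(\pm r)=0$. With $x=r\sqrt{J_n}$, the right side of (8) then equals

$$\frac{\Delta^2}{4(J_n+\Delta^2)}\left[1-\frac{J_n}{J_n+\Delta^2}\cdot\frac{\tanh x\,\cos^2(\Delta r)+\coth x\,\sin^2(\Delta r)}{x}\right]. \tag{9}$$

Thus the metrological bound holds without covariance as soon as the range of angles is much larger than $n^{-1/2}$.

### D. A Bound for Arbitrary Groups

Fix a basis $t_j=(a_j,h_j)$ of $\mathcal T$, and abbreviate the associated objects by $D_j$, $H_j^L$, $\partial_j$, $P_j$ and $Y_j$. A *test* consists of a state $\sigma>0$ on $L$ and traceless Hermitian operators $K_j$ on $L$. Associate with it the quantities

$$\ell=\sum_j\operatorname{Tr}(K_jH^L_j),\qquad q(\rho)=\sum_{j,k}\operatorname{Tr}(\sigma^{-1}K_jK_k)\operatorname{Tr}(\rho D_j^\dagger D_k). \tag{10}$$

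Note that $q(\rho)=\|\sum_jK_j\sigma^{-1/2}\otimes D_j\rho^{1/2}\|_2^2\ge0$. For a state $\rho$ on $A$, define

$$C(\rho)=\sup_{\text{tests}}\ \big(\ell-q(\rho)\big). \tag{11}$$

This quantity does not depend on the choice of basis.

**Proposition 1.** Fix a test and a smooth real function $\chi$ on $G$. There is a constant $c$, independent of $n$ and of the code, such that $e=\int\chi^2\varepsilon\,dg$ satisfies

$$(n+\sqrt n)\,e+c\,e^{1/4}+c\,n^{-1/2}\ \ge\ \int\chi^2\big(\ell-q(\bar\rho^{\,g})\big)\,dg. \tag{12}$$

*Proof.* The value of $c$ may change between lines. Put

$$\Omega=\operatorname{Tr}_L(W\sigma),\qquad Z=W-I\otimes\Omega,\qquad b=i\,\Omega^\dagger Z .$$

The operator $b(g)$ is the bias of the logical gate. By (3) and $\|\Omega\|\le1$,

$$\varepsilon\ge\|Z\sigma^{1/2}\|_2^2\ge\|b\sigma^{1/2}\|_2^2 .$$

By (6), $H_j^L=W^\dagger P_jW$. Substitute $W=I\otimes\Omega+Z$ and use $\Omega^\dagger P_jZ=(P_j\Omega)^\dagger Z-\partial_jb$. This gives

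$$H_j^L+\partial_jb=Z^\dagger(I\otimes P_j\Omega)+(P_j\Omega)^\dagger Z+Z^\dagger P_jZ+\langle\Omega,P_j\Omega\rangle I . \tag{13}$$

Let $S=\sum_jK_j\sigma^{-1/2}\otimes P_j\Omega$ and $\zeta=\sum_j\|P_jZ\|_2$. Multiply (13) by $K_j$, take the real part of the trace, and sum over $j$. Since $K_j$ is traceless,

$$\ell+\operatorname{Re}\sum_j\operatorname{Tr}(K_j\partial_jb)\le 2\sqrt\varepsilon\,(\|S\|_2+c\zeta).$$

Now $I\otimes P_j\Omega=Y_j+WH_j^L-P_jZ$, so (7) gives $\|S\|_2\le\sqrt{nq(\bar\rho^{\,g})}+c(1+\zeta)$. The linear map $W\mapsto Z$ involves only $L$ and commutes with $P_j$. Hence $\zeta=O(\sqrt n)$ and $\|P_j^2Z\|_2=O(n)$ by Lemma 1.

Use $2\sqrt\varepsilon\,s\le n\varepsilon+s^2/n$ and add the inequality $\sqrt n\,\varepsilon\ge\sqrt n\|b\sigma^{1/2}\|_2^2$. We obtain the biased Cramér–Rao inequality

$$(n+\sqrt n)\varepsilon\ \ge\ \sqrt n\,\|b\sigma^{1/2}\|_2^2+\operatorname{Re}\sum_j\operatorname{Tr}(K_j\partial_jb)+\ell-q(\bar\rho^{\,g})-\frac{c(1+\zeta)}{\sqrt n}. \tag{14}$$

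Multiply (14) by $\chi^2$ and integrate. With $Q=\sum_j(\partial_j\chi)K_j\sigma^{-1/2}$, integration by parts turns the terms containing $b$ into

$$\int\Big(\sqrt n\,\|\chi b\sigma^{1/2}\|_2^2-2\operatorname{Re}\langle Q,\chi b\sigma^{1/2}\rangle\Big)dg\ \ge\ -\frac1{\sqrt n}\int\|Q\|_2^2\,dg .$$

This is the minimization over all bias functions.

It remains to control $\zeta$. By the symmetry of $P_j$ and the estimate $\|Z\|_2\le c\sqrt\varepsilon$,

$$\int\chi^2\|P_jZ\|_2^2\,dg=\int\big\langle Z,P_j(\chi^2P_jZ)\big\rangle\,dg\le cn\int|\chi|\sqrt\varepsilon\,dg\le cn\sqrt e .$$

Therefore $n^{-1/2}\int\chi^2\zeta\,dg\le c\,e^{1/4}$, and (12) follows. ∎

## III. Calculating the Bound

As a supremum of affine functions, $C$ is convex and lower semicontinuous. Rescaling the operators $K_j$ shows that

$$C\big((1-\eta)\rho+\eta I/d\big)\le C(\rho)/(1-\eta),\qquad 0<\eta<1. \tag{15}$$

Thus it suffices to consider $\rho>0$ when minimizing $C$.

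Let $\psi\in A\otimes A'$ purify such a $\rho$, and let $\mathcal K\subset B\otimes E\otimes A'$ be the orthogonal complement of the range of $V$. Let $\tau_u$ be an orthonormal basis of the traceless Hermitian operators on $L$, and put $\lambda_u(a)=\operatorname{Tr}(\tau_uH^L(a))$. Call a family of vectors $z_u\in\mathcal K$ *feasible* if

$$2\operatorname{Re}\langle z_u,\,iD(a,h)\psi\rangle=\lambda_u(a)\qquad\text{for all }u\text{ and all }(a,h)\in\mathcal T. \tag{16}$$

The following dual description is proved in Appendix B.

**Proposition 2.** For $\rho>0$, feasible families exist and

$$C(\rho)=\min_{z\ \text{feasible}}\ \max_\sigma\ \operatorname{Var}_\sigma\Big(\sum_u\tau_u\otimes z_u\Big). \tag{17}$$

In particular, $C$ is finite and continuous on the set of positive definite states.

For $G=U(1)$ this can be evaluated. Let $H$ and $H^L$ be the generators, and suppose $H^L$ has spectral width $\Delta>0$ and $V^\dagger hV=H$ is solvable. Define

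$$J(\rho)=4\min_{h:\,V^\dagger hV=H}\operatorname{Tr}\big(\rho\,(V^\dagger h^2V-H^2)\big).$$

The regularized Fisher information of [6], [18] is $J=\max_\rho J(\rho)$. We claim that, for $\rho>0$,

$$C(\rho)=\frac{\Delta^2}{4J(\rho)}. \tag{18}$$

Let $t$ be the minimizing pair and $y=iD(t)\psi$, so that $\|y\|^2=J(\rho)/4$. By minimality, $z_u=\lambda_u\,y/(2\|y\|^2)$ is feasible, which gives "$\le$". For "$\ge$", attach to $t$ a multiple of $|+\rangle\langle+|-|-\rangle\langle-|$ in (10). Then let $\sigma$, diagonal in an eigenbasis of $H^L$, tend to the uniform mixture of $|\pm\rangle$.

## IV. Asymptotic Tightness

### A. Arbitrary Sets of Gates

The bound of Proposition 1 is asymptotically exact.

**Theorem 2.** Let $p$ be a lower semicontinuous probability density on $G$, such as the uniform density on an open set. Then

$$\lim_{n\to\infty}n\,\varepsilon_n(p)=\inf_\rho\int C(\rho^g)\,p(g)\,dg. \tag{19}$$

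The proof is in Appendix C. The infimum lies outside the integral because the encoder must be chosen before $g$ is known.

### B. Covariant Codes

**Corollary 1.** For covariant codes,

$$\lim_{n\to\infty}n\,\varepsilon_n^{\rm cov}=\min\{C(\rho):\ \rho^g=\rho\text{ for all }g\}. \tag{20}$$

*Proof.* Given any code, replace its encoder by

$$\int\mathcal U_k^{\otimes n}\circ\mathcal E\circ(\mathcal U_k^L)^{-1}\,dk . \tag{21}$$

The new code is covariant, and its infidelity is at most $\int\varepsilon(k)\,dk$. Hence $\varepsilon_n^{\rm cov}=\varepsilon_n(p)$ for $p\equiv1$. By Jensen's inequality, the infimum in (19) can then be restricted to invariant states. ∎

### C. Removing the Ancilla

Let $I_c(\rho)=S(\mathcal N(\rho))-S(\mathcal N^c(\rho))$ be the coherent information, where $S$ is the von Neumann entropy. The next result is proved in Appendix D.

**Theorem 3.** Let $\rho$ be invariant with $I_c(\rho)>0$. Then there are covariant codes without ancilla whose infidelity is at most $(C(\rho)+o(1))/n$. In particular, if a minimizer in (20) has positive coherent information, then (20) also holds for codes without ancilla.

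If $G=SU(d)$ acts on both $A$ and $L$ by its defining representation, then for $n\equiv1\pmod d$ the covariant encoder can moreover be chosen to be an isometry.

## V. Examples

### A. Universal Gates

Let $G=SU(d)$ act on $A=L=\mathbb C^d$ by its defining representation. Suppose the noise is covariant, so that $VU_g=(U^B_g\otimes U_g^E)V$ for some representations on $B$ and $E$. The only invariant state is $I/d$.

Let $\omega=\mathcal N^c(I)$ have eigenvalues $\omega_i$ and eigenvectors $|i\rangle$. For traceless Hermitian $H$ with $\operatorname{Tr}H^2=1$, define

$$\vartheta=\sum_{i,j}\frac{2\,|\langle i|\mathcal N^c(H)|j\rangle|^2}{\omega_i+\omega_j}.$$

By Schur's lemma, $\vartheta$ does not depend on $H$. We assume that $\vartheta>0$.

**Corollary 2.** In this setting,

$$\lim_{n\to\infty}n\,\varepsilon_n^{\rm cov}=\frac{d^2-1}{4}\cdot\frac{\vartheta}{1-\vartheta}. \tag{22}$$

*Proof.* The minimum of $\operatorname{Tr}(\omega h^2)$ subject to $\operatorname{Tr}(h\mathcal N^c(H))=1$ is $1/\vartheta$. It is attained at the solution of $\omega h+h\omega=2\mathcal N^c(H)/\vartheta$. This $h$ is a covariant linear function of $H$, so $V^\dagger hV=H$ by Schur's lemma.

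Let $D_u$ be the operator (5) obtained in this way from $H=\tau_u$. Schur's lemma also gives $\langle D_u,D_v\rangle=\kappa\,\delta_{uv}$, where $\kappa=1/\vartheta-1$ is positive by (A). By minimality, $z_u=i\,d\,D_u\psi/(2\kappa)$ is feasible for $\rho=I/d$. For this family, the variance in (17) equals

$$\frac{d}{4\kappa}\,(d-\operatorname{Tr}\sigma^2)\le\frac{d^2-1}{4\kappa}.$$

Conversely, the test with $\sigma=I/d$ and with $\tau_u/(2\kappa)$ attached to $D_u$ has $\ell-q=(d^2-1)/(4\kappa)$. ∎

For erasure with probability $0<\nu<1$, we have $\vartheta=\nu$ and $I_c(I/d)=(1-2\nu)\log d$. This proves (1). For $\nu<1/2$, the same formula holds without ancilla, and even for isometric encoders when $n\equiv1\pmod d$. For $\nu\ge1/2$, no code without ancilla has vanishing error, by the no-cloning theorem.

For the depolarizing channel $\mathcal N(X)=(1-\nu)X+\nu\operatorname{Tr}(X)I/d$ with $0<\nu<1$, use the Kraus operators $(1-\nu+\nu/d^2)^{1/2}I$ and $(\nu/d)^{1/2}\tau_u$. Since $\sum_{u,v}|\operatorname{Tr}(H\tau_u\tau_v)|^2=d-2/d$, we find

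$$\vartheta=\nu+\frac{2\nu(1-\nu)}{d^2(1-\nu)+2\nu}.$$

### B. Rotations with Asymmetric Loss

By (18) and (20), the optimal constant for $U(1)$ is $\Delta^2/(4J_{\rm inv})$, where $J_{\rm inv}$ is the maximum of $J(\rho)$ over states commuting with $H$. The bound of [5], [6] is therefore attainable if and only if $J_{\rm inv}=J$. This equality can fail.

Let $A$ be a qubit with orthonormal basis $|0\rangle,|1\rangle$, and let $H=(|0\rangle\langle1|+|1\rangle\langle0|)/2$ and $U^L=U$. Let the state $|i\rangle$ be erased with probability $\nu_i$, where $0<\nu_0<\nu_1<1$:

$$V|i\rangle=\sqrt{1-\nu_i}\,|i\rangle_B|\bot\rangle_E+\sqrt{\nu_i}\,|\bot\rangle_B|i\rangle_E .$$

The condition $V^\dagger hV=H$ forces $h_{01}=1/(2\sqrt{\nu_0\nu_1})$. Setting the entries other than $h_{01}$ and $h_{10}$ to zero gives

$$J(\rho)\le\frac{\rho_{00}}{\nu_1}+\frac{\rho_{11}}{\nu_0}-1 .$$

Equality holds for diagonal $\rho$, since $\mathcal N^c(\rho)$ is then diagonal. Invariant states have $\rho_{00}=1/2$. Hence

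$$J=\frac1{\nu_0}-1,\qquad J_{\rm inv}=\frac1{2\nu_0}+\frac1{2\nu_1}-1<J .$$

When $\nu_0\ll\nu_1$, the best covariant code has almost twice the error allowed by the metrological bound. By Theorem 2, that bound is recovered by non-covariant codes in the limit of a small range of angles.

## VI. Conclusion

Optimizing over the bias of a logical gate gives the exact leading constant in the approximate Eastin–Knill theorem under independent noise, with or without covariance. Two cases remain outside our results. If the constant vanishes, we show only that the error is $o(1/n)$. If no minimizing state has positive coherent information, we do not determine the optimum for codes without ancilla.

## Appendix A: Some Technical Lemmas

Let $\psi$ be a unit vector in a finite-dimensional space $\mathcal H$. A vector in $\mathcal H^{\otimes m}$ has *at most $k$ excitations over $\psi$* if it is a combination of product vectors in which all but at most $k$ factors equal $\psi$. This property is preserved when the same isometry is applied to every factor and to $\psi$.

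**Lemma 2.**

(a) Let $\phi$ be a symmetric unit vector with at most $k$ excitations over $\psi$. Its one-site marginal is within $O(m^{-1/2})$ of $|\psi\rangle\langle\psi|$. If $O$ is Hermitian and $\langle\psi,O\psi\rangle=0$, then $O^{\rm tot}\phi$ is symmetric, has at most $k+1$ excitations, and has norm at most $c_k\sqrt m\,\|O\|$.

(b) Let $\mathcal W\subset\psi^\perp$ be a real subspace on which the inner product is real, and let $\eta>0$. There exist $k$ and symmetric unit vectors $\phi_m$, $m\ge k$, with at most $k$ excitations, such that every Hermitian $O$ with $O\psi\in\mathcal W$ satisfies

$$\|O^{\rm tot}\phi_m\|\le(\eta\sqrt m+c_k)\|O\|.$$

*Proof.* Identify the symmetric subspace with the part of the bosonic Fock space over $\psi^\perp$ in which the particle number $N$ is at most $m$. If $\langle\psi,O\psi\rangle=0$ and $w=O\psi$, then

$$O^{\rm tot}=\mathsf a^\dagger(w)\sqrt{m-N}+\sqrt{m-N}\,\mathsf a(w)+d\Gamma(O_\perp).$$

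Here $\mathsf a^\dagger$ and $\mathsf a$ are creation and annihilation operators, and $d\Gamma(O_\perp)$ is the second quantization of the compression of $O$ to $\psi^\perp$. On vectors with $N\le k$, this equals $\sqrt m\,(\mathsf a^\dagger(w)+\mathsf a(w))$ up to an error of norm at most $c_k\|O\|$. Also, a given site is excited with probability at most $k/m$. This proves (a).

An orthonormal basis $w_i$ of $\mathcal W$ is orthonormal in the complex sense as well. The operators $\mathsf a^\dagger(w_i)+\mathsf a(w_i)$ are therefore position operators of distinct modes. Each has $0$ in its spectrum, and finite-particle vectors form a core for it. Hence some finite-particle product state $\phi$ satisfies $\|(\mathsf a^\dagger(w)+\mathsf a(w))\phi\|\le\eta\|w\|$ for all $w\in\mathcal W$. Take $\phi_m=\phi$. ∎

Now fix $\rho>0$. Write $\operatorname{vec}M=\sum_{ij}M_{ij}|i\rangle|j\rangle\in A\otimes A'$, and put

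$$\psi=\operatorname{vec}\sqrt\rho,\qquad \mathcal W=\{\,i\operatorname{vec}M:\ M=M^\dagger,\ \operatorname{Tr}(M\sqrt\rho)=0\,\},\qquad V_g=VU_g .$$

The space $\mathcal W$ satisfies the hypothesis of Lemma 2(b), and it does not depend on $g$.

**Lemma 3.** For each $g$ there are Hermitian operators $X_u$ on $B\otimes A'$, bounded uniformly in $g$, with the following properties.

1. $V_g^\dagger X_uV_g\psi\in\mathcal W$.
2. The vectors $z_u=(I-VV^\dagger)X_uV_g\psi$ satisfy $\max_\sigma\operatorname{Var}_\sigma(\sum_u\tau_u\otimes z_u)=C(\rho^g)$.
3. If $g'=\exp(a)g$, then $\langle V_{g'}\psi,X_uV_{g'}\psi\rangle=\lambda_u(a)+O(|a|^2)$, uniformly in $g$.

*Proof.* Let $z_u$ be optimal in (17) for the purification $U_g\psi$ of $\rho^g$. Taking $\sigma=I/d_L$ gives $\sum_u\|z_u\|^2\le d_LC(\rho^g)$, which is bounded in $g$.

On the space of all pairs $(a,h)$, consider the linear functional

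$$\lambda_u(a)-2\operatorname{Re}\langle z_u,iD(a,h)U_g\psi\rangle .$$

It vanishes on $\mathcal T$, the kernel of the fixed linear map $(a,h)\mapsto V^\dagger D(a,h)$ into Hermitian operators. It therefore equals $\operatorname{Tr}(\delta_uV^\dagger D(a,h))$ for some uniformly bounded Hermitian $\delta_u$. Evaluating at $(a,h)=(0,I)$ shows that $\operatorname{Tr}\delta_u=0$.

Let $M_u$ be the Hermitian solution of $\sqrt\rho M_u+M_u\sqrt\rho=U_g^\dagger\delta_uU_g$. Then $w_u=i\operatorname{vec}M_u$ lies in $\mathcal W$, and

$$2\operatorname{Re}\langle V_gw_u,iD(a,h)U_g\psi\rangle=\operatorname{Tr}(\delta_uV^\dagger D(a,h)).$$

Consequently $x_u=z_u+V_gw_u$ satisfies

$$2\operatorname{Re}\langle x_u,iD(a,h)U_g\psi\rangle=\lambda_u(a)\qquad\text{for all }(a,h). \tag{23}$$

Regard $\Psi=V_g\psi$ and $x_u$ as operators from the dual of $E$ to $B\otimes A'$. Taking $a=0$ in (23) shows that $x_u^\dagger\Psi$ is Hermitian. Since $V$ is minimal and $\rho>0$, the operator $\Psi$ has a left inverse $\Psi^+=(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$, which is bounded in $g$ by compactness. Then

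$$X_u=x_u\Psi^++(\Psi^+)^\dagger x_u^\dagger-(\Psi^+)^\dagger x_u^\dagger\Psi\Psi^+$$

is Hermitian and satisfies $X_u\Psi=x_u$. This gives properties 1 and 2.

Finally, $V_{g'}\psi=\Psi+iD(a,0)U_g\psi+O(|a|^2)$, and the vectors $\Psi$ and $x_u$ are orthogonal. Property 3 thus follows from (23) with $h=0$. ∎

## Appendix B: Proof of Proposition 2

Write $y_t=iD(t)\psi\in\mathcal K$. If $y_t=0$ for $t=(a,h)$, then $hV=VH(a)$, because $\rho>0$. Hence $\mathcal N\circ\mathcal U_{\exp\theta a}=\mathcal N$ for all $\theta$, and (A) gives $\lambda_u(a)=0$. The constraints (16) are therefore consistent.

Put $z=\sum_u\tau_u\otimes z_u$. The function $\operatorname{Var}_\sigma(z)$ is continuous, convex in $z$ and concave in $\sigma$, and $\sigma$ ranges over a compact convex set. By the minimax theorem [22], the infimum over $z$ and the maximum over $\sigma$ can be exchanged. The infimum of the maximum is attained, because $\operatorname{Var}_{I/d_L}(z)=\sum_u\|z_u\|^2/d_L$. The function $\inf_z\operatorname{Var}_\sigma(z)$ is concave and nonnegative, so its supremum can be taken over $\sigma>0$.

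Fix $\sigma>0$. The map

$$z\mapsto\xi=\big(z-I\otimes\operatorname{Tr}_L(z\sigma)\big)\sigma^{1/2}$$

is a bijection onto the operators $L\to L\otimes\mathcal K$ which are orthogonal to $\sigma^{1/2}\otimes\mathcal K$. For any test with this $\sigma$, the operator $v=\sum_jK_j\sigma^{-1/2}\otimes y_{t_j}$ lies in the same space and has $\|v\|_2^2=q(\rho)$. The constraints (16) say exactly that $2\operatorname{Re}\langle v,\xi\rangle=\ell$ for every choice of the $K_j$.

By orthogonal projection, the minimum of $\|\xi\|_2^2$ under these constraints is the maximum of $\ell-\|v\|_2^2$ over the $K_j$. Taking the supremum over $\sigma>0$ proves (17). Continuity follows, since a finite convex function on a relatively open convex set is continuous. ∎

## Appendix C: Proof of Theorem 2

### A. Construction of a Code

Fix $\rho>0$ and $\eta>0$. Put $n_0=\lceil n^{3/4}\rceil$ and $m=n-n_0$, and let $\phi_m$ be given by Lemma 2(b). Constants in $O(\cdot)$ terms may depend on $\rho$ and $\eta$, but not on $g$.

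*Encoder.* Prepare $\psi^{\otimes n_0}\otimes\phi_m$ on $(A\otimes A')^{\otimes n}$. The ancilla consists of the $n$ systems $A'$ together with the logical input.

*Coarse estimate.* The decoder measures each of the first $n_0$ pairs $BA'$ with a fixed finite informationally complete measurement. It chooses $\hat g$ whose outcome distribution is closest to the observed frequencies.

Let $G_0$ be the closed normal subgroup on which both representations are scalar. Since $\psi$ has full Schmidt rank, (A) shows that the outcome distribution is an injective function on $G/G_0$. It is also an immersion, since a vanishing derivative in direction $a$ implies $\mathcal N\circ\mathcal U_{\exp\theta a}=\mathcal N$ for all $\theta$. By compactness it is bi-Lipschitz. Therefore, up to an element of $G_0$, which only affects phases,

$$g=\exp(a)\hat g,\qquad \mathbb E|a|^4=O(n_0^{-2})=O(n^{-3/2}), \tag{24}$$

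and $|a|$ is bounded.

*Correction.* Let $X_u$ be given by Lemma 3 at $\hat g$. The decoder applies $U^L_{\hat g}$ to the logical system, followed by $e^{-iX}$, where

$$X=\frac1m\sum_u\tau_u\otimes X_u^{\rm tot}$$

acts on $L$ and on the last $m$ pairs $BA'$. It then outputs $L$.

*Error.* Condition on $\hat g$, which is independent of the last $m$ pairs. Let $\Theta=V_g^{\otimes m}\phi_m$ and $\Lambda=\sum_u\lambda_u(a)\tau_u$. Up to a phase, the isometry (2) is $W=e^{-iX}(e^{i\Lambda}\otimes\Theta)$. Put

$$\mu_u=\langle V_g\psi,X_uV_g\psi\rangle,\qquad Q_u=\frac1m(X_u-\mu_u)^{\rm tot}.$$

By Lemma 3, $\mu_u=\lambda_u(a)+O(|a|^2)$. By Lemma 2(a), $\|Q_u\Theta\|=O(m^{-1/2})$ and $\|Q_uQ_v\Theta\|=O(m^{-1})$. Since $\|e^{-iX}v-(I-iX)v\|\le\|X^2v\|/2$ for every vector $v$, it follows that

$$W=I\otimes\Theta-i\sum_u\tau_u\otimes Q_u\Theta+O(|a|^2+m^{-1}). \tag{25}$$

Decompose

$$(X_u-\mu_u)V_g=V_g(V_g^\dagger X_uV_g-\mu_u)+(I-VV^\dagger)X_uV_g,$$

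and let $\sqrt m\,Q_u\Theta=\alpha_u+\beta_u$ be the corresponding decomposition.

The operator $V_g^\dagger X_uV_g-\mu_u$ differs from $V_{\hat g}^\dagger X_uV_{\hat g}$ by a Hermitian operator of norm $O(|a|)$ with zero mean in $\psi$. Property 1 of Lemma 3 and both parts of Lemma 2 therefore give

$$\|\alpha_u\|\le c\eta+O(|a|+m^{-1/2}),$$

where $c$ does not depend on $\eta$.

The contributions of different sites to the vectors $\beta_u$ are orthogonal. By the one-site estimate in Lemma 2(a),

$$\langle\beta_u,\beta_v\rangle=\langle z_u,z_v\rangle+O(|a|+m^{-1/2}).$$

The quantity $\operatorname{Var}_\sigma(\sum_u\tau_u\otimes\beta_u)$ is a linear function of this Gram matrix. Hence (25) and property 2 imply

$$\max_\sigma\sqrt{m\operatorname{Var}_\sigma(W)}\le\sqrt{C(\rho^{\hat g})+O(|a|+m^{-1/2})}+c\eta+O\big(|a|+m^{-1/2}+\sqrt m\,|a|^2\big).$$

The error $\varepsilon(g)$ is at most the expectation of the conditional error. Square the last inequality, and use (24) and the uniform continuity of $g\mapsto C(\rho^g)$. Uniformly in $g$, we obtain

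$$n\,\varepsilon(g)\le\big(\sqrt{C(\rho^g)}+c\eta\big)^2+o(1). \tag{26}$$

Integrate against $p$, let $n\to\infty$ and then $\eta\to0$, and use (15). This shows that $\limsup_n n\varepsilon_n(p)$ is at most the right side of (19).

### B. The Lower Bound

Choose codes along a subsequence such that $n\int\varepsilon\,p\,dg$ tends to $\liminf_n n\varepsilon_n(p)$, which is finite by the first part. Passing to a further subsequence, assume that the states $\bar\rho$ converge to some $\rho$.

Fix a test and a smooth $\chi$ with $\chi^2\le p$. Then $e=O(1/n)$ in Proposition 1, so

$$\liminf_n\ n\int\chi^2\varepsilon\,dg\ \ge\ \int\chi^2\big(\ell-q(\rho^g)\big)\,dg. \tag{27}$$

Take a countable dense family of tests, the first of which has all $K_j=0$. Let $f_i(g)=\ell-q(\rho^g)$ be the continuous function given by the $i$th test. Then $\max_{i\le N}f_i$ is nonnegative and increases to $C(\rho^g)$.

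Fix $N$, and partition $G$ into Borel sets on which a given $f_i$, $i\le N$, is largest. Approximate these sets from inside by compact sets, and choose smooth cutoffs with values in $[0,1]$ and disjoint supports which equal one on them. Since $p$ is lower semicontinuous, it can be approximated in $L^1$ from below by squares of smooth functions. Multiplying the cutoffs by such a function gives smooth $\chi_i$ with $\sum_i\chi_i^2\le p$, for which $\sum_i\int\chi_i^2f_i\,dg$ is arbitrarily close to $\int p\max_{i\le N}f_i\,dg$.

Sum (27) over $i$ and let $N\to\infty$. By monotone convergence,

$$\liminf_n n\varepsilon_n(p)\ge\int C(\rho^g)\,p(g)\,dg .\qquad ∎$$

## Appendix D: Proof of Theorem 3

By (15) and the continuity of $I_c$, we may assume $\rho>0$. Write $S_B=S(\mathcal N(\rho))$ and $S_E=S(\mathcal N^c(\rho))$ in nats, and let $4\delta=S_B-S_E>0$. Fix $\eta$, and let $\mathsf E:L\to A^{\otimes n}\otimes R$ be the isometric encoder of Appendix C. We call a quantity *negligible* if it decays faster than every power of $n$.

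*Step 1: Typical subspaces.* The vector $\phi_m$ is a combination of polynomially many product vectors, each of which differs from $\psi^{\otimes m}$ in a bounded number of sites. Since $\rho>0$, the Cauchy–Schwarz inequality shows that the $A^{\otimes n}$ marginal of the encoded state is at most $\mathrm{poly}(n)\,\rho^{\otimes n}$. By invariance, this remains true after any gate.

Let $\Phi$ be maximally entangled on $L'\otimes L$, and regard

$$\Xi(g)=V_g^{\otimes n}\,\mathsf E\,\Phi$$

as a unit vector in $F'\otimes B^{\otimes n}\otimes R$, where $F'=\mathcal G\otimes L'\otimes E^{\otimes n}$. Here $\mathcal G\subset L^2(G)$ is spanned by the monomials of degree $n$ in the entries of $U_g$, so that $\dim\mathcal G\le(n+1)^{d^2}$. Including $g$ in the reference system will make the new decoder independent of $g$.

Let $\Pi_B$ project onto the eigenvalues of $\mathcal N(\rho)^{\otimes n}$ which are at most $e^{-n(S_B-\delta)}$. Let $\Pi_E$ project onto the eigenvalues of $\mathcal N^c(\rho)^{\otimes n}$ which are at least $e^{-n(S_E+\delta)}$. Put $\Xi'=\Pi_B\Pi_E\Xi$. By the Chernoff bound, $\|\Xi-\Xi'\|$ is negligible. Denoting marginals by subscripts, we have

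$$\|\Xi'_{B^n}\|\le\mathrm{poly}(n)\,e^{-n(S_B-\delta)} .$$

Moreover, the $F'$ component of $\Xi'$ lies in a subspace of dimension at most $\mathrm{poly}(n)\,e^{n(S_E+\delta)}$.

*Step 2: Decoupling.* Let $r$ be a standard complex Gaussian vector in $R$. Then $\mathbb E\|r^\dagger v\|^2=\|v\|^2$ for every vector $v$, and Wick's formula gives

$$\mathbb E\,\big\|(r^\dagger\Xi')_{F'}-\Xi'_{F'}\big\|_2^2=\operatorname{Tr}\big[(\Xi'_{B^n})^2\big].$$

By Step 1, the expected trace norm of this difference is at most $\mathrm{poly}(n)\,e^{-n\delta}$. Hence some $r$ makes the trace norm of $(r^\dagger\Xi)_{F'}-\Xi_{F'}$ negligible.

Taking the marginal on $L'$ shows that $r^\dagger\mathsf E:L\to A^{\otimes n}$ is within negligible distance of an isometry $\mathsf E_1$. Put $\Xi_1(g)=V_g^{\otimes n}\mathsf E_1\Phi$. Uhlmann's theorem [23] provides an isometry $\Upsilon:B^{\otimes n}\to B^{\otimes n}\otimes R$ with

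$$\|\Upsilon\Xi_1-\Xi\|^2\le\|(\Xi_1)_{F'}-\Xi_{F'}\|_1 ,$$

and the right side is negligible.

Encode with $\mathsf E_1$, and decode by applying $\Upsilon$ followed by the old decoder. This code has no ancilla. For each $g$, its isometry (2) differs from the old one by at most $\sqrt{d_L}\,\|\Upsilon\Xi_1(g)-\Xi(g)\|$. Thus $\int\varepsilon\,dg$ changes negligibly. Averaging the encoder as in (21), and then using (26) with $\eta\to0$, proves the first assertion.

*Step 3: Isometric encoders for $SU(d)$.* Here $\rho=I/d$. Let $\Pi$ project onto the Schur–Weyl blocks of $A^{\otimes n}$ whose first and $d$th row lengths differ by at most $n^{2/3}$. The dimension of a block is at most $\mathrm{poly}(n)$ times the multinomial coefficient of its row lengths. Hence $\operatorname{Tr}(I-\Pi)/d^n$ is negligible, and so is $\mathbb E\|(I-\Pi)r^\dagger\mathsf E\|_2^2$. In Step 2 we may therefore also require that $\Pi\mathsf E_1=\mathsf E_1$.

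Define an isometry $\mathsf E_2:L\to A^{\otimes n}\otimes L^2(G)$ by

$$(\mathsf E_2v)(k)=U_k^{\otimes n}\,\mathsf E_1U_k^\dagger v .$$

It is covariant when $G$ acts on $L^2(G)$ by left translation, and tracing out $L^2(G)$ gives (21). Its second output lies in an invariant subspace $\mathcal J$ of polynomial dimension. After full columns are deleted, every irreducible constituent of $\mathcal J$ has $j=O(n^{2/3})$ boxes. The action of the center shows that $j\equiv1-n\pmod d$.

Given a total length $N\equiv1\pmod d$, take $n_1=\lceil N^{3/4}\rceil$ and $n=N-n_1$, so that $n_1\equiv j\pmod d$. A representation with $j$ boxes occurs in $A^{\otimes j}$. The space $A^{\otimes d}$ contains an invariant vector, and $A^{\otimes2d}$ contains two independent ones. The representation therefore occurs in $A^{\otimes n_1}$ at least $2^{\lfloor(n_1-j)/2d\rfloor}$ times, which exceeds $\dim\mathcal J$ for large $N$.

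Thus $\mathcal J$ embeds isometrically and equivariantly in $A^{\otimes n_1}$. Composing this embedding with $\mathsf E_2$ gives a covariant isometry from $L$ to $A^{\otimes N}$. The decoder discards the last $n_1$ outputs and obtains the same infidelity as before. Since $n/N\to1$, the proof is complete. ∎

## References

[1] B. Eastin and E. Knill, "Restrictions on transversal encoded quantum gate sets," *Phys. Rev. Lett.*, vol. 102, 110502, 2009.

[2] P. Hayden, S. Nezami, S. Popescu, and G. Salton, "Error correction of quantum reference frame information," *PRX Quantum*, vol. 2, 010326, 2021.

[3] P. Faist, S. Nezami, V. V. Albert, G. Salton, F. Pastawski, P. Hayden, and J. Preskill, "Continuous symmetries and approximate quantum error correction," *Phys. Rev. X*, vol. 10, 041018, 2020.

[4] H. Tajima and K. Saito, "Universal limitation of quantum information recovery: Symmetry versus coherence," arXiv:2103.01876, 2021.

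[5] A. Kubica and R. Demkowicz-Dobrzański, "Using quantum metrological bounds in quantum error correction: A simple proof of the approximate Eastin–Knill theorem," *Phys. Rev. Lett.*, vol. 126, 150503, 2021.

[6] S. Zhou, Z.-W. Liu, and L. Jiang, "New perspectives on covariant quantum error correction," *Quantum*, vol. 5, 521, 2021.

[7] Z.-W. Liu and S. Zhou, "Approximate symmetries and quantum error correction," *npj Quantum Inf.*, vol. 9, 119, 2023.

[8] M. P. Woods and Á. M. Alhambra, "Continuous groups of transversal gates for quantum error correcting codes from finite clock reference frames," *Quantum*, vol. 4, 245, 2020.

[9] Y. Yang, Y. Mo, J. M. Renes, G. Chiribella, and M. P. Woods, "Optimal universal quantum error correction via bounded reference frames," *Phys. Rev. Research*, vol. 4, 023107, 2022.

[10] L. Kong and Z.-W. Liu, "Near-optimal covariant quantum error-correcting codes from random unitaries with symmetries," *PRX Quantum*, vol. 3, 020314, 2022.

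[11] R. Niwa *et al.*, "Scaling-optimal purification of noisy qubit unitary channels," preprint, 2026.

[12] T. Y. Young and R. A. Westerberg, "Error bounds for stochastic estimation of signal parameters," *IEEE Trans. Inf. Theory*, vol. 17, no. 5, pp. 549–557, 1971.

[13] Z. Ben-Haim and Y. C. Eldar, "A lower bound on the Bayesian MSE based on the optimal bias function," arXiv:0804.4391, 2008.

[14] J. Liu and H. Yuan, "Valid lower bound for all estimators in quantum parameter estimation," *New J. Phys.*, vol. 18, 093009, 2016.

[15] A. Fujiwara and H. Imai, "A fibre bundle over manifolds of quantum channels and its application to quantum statistics," *J. Phys. A*, vol. 41, 255304, 2008.

[16] R. Demkowicz-Dobrzański, J. Kołodyński, and M. Guţă, "The elusive Heisenberg limit in quantum-enhanced metrology," *Nat. Commun.*, vol. 3, 1063, 2012.

[17] F. Albarelli and R. Demkowicz-Dobrzański, "Probe incompatibility in multiparameter noisy quantum metrology," *Phys. Rev. X*, vol. 12, 011039, 2022.

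[18] S. Zhou and L. Jiang, "Asymptotic theory of quantum channel estimation," *PRX Quantum*, vol. 2, 010343, 2021.

[19] S. Zhou, "Quantum metrology of mixed states via purification," arXiv:2605.03975, 2026.

[20] M. Horodecki, J. Oppenheim, and A. Winter, "Quantum state merging and negative information," *Commun. Math. Phys.*, vol. 269, pp. 107–136, 2007.

[21] P. Hayden, P. W. Shor, and A. Winter, "Random quantum codes from Gaussian ensembles and an uncertainty relation," *Open Syst. Inf. Dyn.*, vol. 15, pp. 71–89, 2008.

[22] M. Sion, "On general minimax theorems," *Pacific J. Math.*, vol. 8, pp. 171–176, 1958.

[23] A. Uhlmann, "The 'transition probability' in the state space of a \*-algebra," *Rep. Math. Phys.*, vol. 9, pp. 273–279, 1976.
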